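\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{\bf\Large Chaotic positive solutions in the superlinear indefinite case under the sharp mean value condition}
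\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the equation
\begin{equation*}
u''+a(t)u^{p}=0,
\end{equation*}
where $p>1$ and $a\not\equiv0$ is a locally integrable periodic weight. Bounded positive solutions on the real line can exist only if $a(t)$ changes sign and has negative mean. We prove that these two conditions already force chaos: the positive solutions carry a Bernoulli shift as a factor, and the number of positive subharmonics grows at least exponentially with the order. Such conclusions were known when the negative part of the weight is sufficiently large. The main step is a non-perturbative proof that the separatrices of the parabolic equilibrium $u=0$ always split, obtained by continuing a hypothetical family of ground states to complex values. The chaos persists under perturbation, which gives applications to general nonlinearities and to small friction.
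\blfootnote{\textit{AMS Subject Classification:} 34B18, 34C25, 34C28, 34C37, 37B40.}
\blfootnote{\textit{Keywords:} superlinear indefinite problems, positive solutions, subharmonic solutions, splitting of separatrices, topological entropy.}
\end{abstract}

\section{Introduction}\label{sec-1}

Let $p>1$ and let $a\colon\R\to\R$ be a locally integrable $T$-periodic function. This paper concerns the positive solutions, in the Carath\'eodory sense, of
\begin{equation}\label{eq-main}
u''+a(t)u^{p}=0.
\end{equation}
Suppose that $a\not\equiv0$ and that there is a positive periodic solution. Integrating the equation over a period, first as it stands and then after division by $u^{p}$, one finds that
\begin{equation*}
a^{+}\not\equiv0\qquad\text{and}\qquad\int_{0}^{T}a(t)\,dt<0,
\leqno{(a_{\#})}
\end{equation*}
where $a^{\pm}:=\max\{\pm a,0\}$. Our aim is to show that this necessary condition for a single periodic solution is sufficient for chaotic dynamics.

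We say that a $T$-periodic second order equation has \textit{chaotic positive solutions} if the following two properties hold.
\begin{itemize}
\item[$(C_{1})$] There are an integer $N\geq1$, numbers $t^{*}\in\R$ and $0<r_{1}<r_{2}$, and a family $\mathcal F$ of positive solutions on $\R$, compact in $\mathcal C^{1}_{\rm loc}$ and invariant under translation by $\pm NT$, such that each $u\in\mathcal F$ has a code $(s_{i})\in\{0,1\}^{\Z}$ given by
\begin{equation*}
u(t^{*}+iNT)\leq r_{1}\ \text{ if } s_{i}=0,\qquad u(t^{*}+iNT)\geq r_{2}\ \text{ if } s_{i}=1.
\end{equation*}
Every sequence is the code of some $u\in\mathcal F$, and every $l$-periodic sequence is the code of an $lNT$-periodic one.
\item[$(C_{2})$] There is $\Theta>1$ such that, for every large integer $k$, there are at least $\Theta^{k}$ positive solutions of minimal period $kT$, no two of which differ by a translation in $T\Z$.
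\end{itemize}
When the Cauchy problems are uniquely solvable, $(C_{1})$ says that the $N$-th iterate of the Poincar\'e map, restricted to a compact invariant set, is semiconjugate to the Bernoulli shift on two symbols. The Poincar\'e map then has topological entropy at least $(\log2)/N$.

\begin{theorem}\label{th-1.1}
Let $p>1$ and let $a\not\equiv0$ be locally integrable and $T$-periodic.
\begin{itemize}
\item[$(i)$] If $(a_{\#})$ holds, then \eqref{eq-main} has chaotic positive solutions. It also has infinitely many positive solutions, distinct up to translation, which tend to zero as $t\to\pm\infty$.
\item[$(ii)$] If $(a_{\#})$ fails, then \eqref{eq-main} has no bounded positive solution on $\R$.
\end{itemize}
\end{theorem}

The new statement is $(i)$. Part $(ii)$ belongs to classical oscillation theory (cf.~\cite{Bu76a}) and shows that $(i)$ is sharp. As an example, the equation
\begin{equation*}
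u''+(\sin t-\alpha)u^{p}=0
\end{equation*}
has chaotic positive solutions for every $\alpha\in\oo{0,1}$, and no bounded positive solution for any other real $\alpha$.

\begin{remark}\label{rem-1.1}
For a weight $a^{+}(t)-\mu a^{-}(t)$ with $a^{\pm}\not\equiv0$, condition $(a_{\#})$ means
\begin{equation*}
\mu>\mu^{\#}:=\int_{0}^{T}a^{+}(t)\,dt\Big/\int_{0}^{T}a^{-}(t)\,dt.
\end{equation*}
Feltrin and Zanolin \cite{FZ17} obtained chaos and exponentially many subharmonics for $\mu$ above a large constant $\mu^{*}$, when the weight has finitely many humps in a period. Theorem~\ref{th-1.1} shows that, for the power nonlinearity, the exact threshold is $\mu^{\#}$ and that no assumption on the nodal set is needed. On the other hand, the results of \cite{FZ17} allow an arbitrary friction term and a general superlinear nonlinearity, and they assign a symbol to every hump. Here the symbols are $N$ periods apart, and we have no estimate for $N$.
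$\hfill\lhd$
\end{remark}

Our construction is stable under perturbation. By a rescaling, it therefore reaches nonlinearities which behave like a power only near zero.

\begin{theorem}\label{th-1.2}
Let $a(t)$ be locally integrable, $T$-periodic and satisfy $(a_{\#})$. Let $g\colon\co{0,+\infty}\to\R$ be continuous and suppose that, for some $p>1$, the ratio $g(s)/s^{p}$ has a finite positive limit as $s\to0^{+}$. Then there exist $\lambda^{*},c^{*}>0$ such that
\begin{equation}\label{eq-g}
u''+cu'+\lambda a(t)g(u)=0
\end{equation}
has chaotic positive solutions whenever $\lambda>\lambda^{*}$ and $|c|<c^{*}$.
\end{theorem}

This covers $g(s)=s\arctan s$, the super-sublinear function $s^{2}/(1+s^{2})$ and the function $s^{2}(1-s)$ of population genetics. For these three types of nonlinearity, chaos was obtained in \cite{FZ17}, \cite{BFZ18} and \cite{BFS20}, respectively, by taking $\lambda$ large and then $\mu$ large. Theorem~\ref{th-1.2} applies to every fixed $\mu>\mu^{\#}$.

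\medskip

The problem goes back to Butler \cite{Bu76}, who asked whether \eqref{eq-main} can have non-oscillatory periodic solutions when the weight has negative mean. For weights with finitely many humps, a positive $T$-periodic solution was found under $(a_{\#})$ in \cite{FZ15}. Positive solutions with complex behavior were constructed by Barutello, Boscaggin and Verzini \cite{BBV15} with variational methods and in \cite{FZ17} with coincidence degree. In both works a large $\mu$ makes the positive humps almost independent of each other. Under the sharp mean value condition, Boscaggin and Feltrin \cite{BF18} obtained positive subharmonics of every large order $k$ from the Poincar\'e--Birkhoff theorem. That method gives a number of solutions which is at most linear in $k$, and its conclusions are compatible with integrable dynamics. The two lines of research are compared in the survey \cite{Fe18}. To our knowledge, it has remained open whether $(a_{\#})$ implies chaos.

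Without a large parameter, the natural source of chaos is an orbit homoclinic to $u=0$. For hyperbolic equilibria, multibump solutions were constructed by S\'er\'e \cite{Se93} and by Coti Zelati and Rabinowitz \cite{CZR91} under a discreteness hypothesis on the set of homoclinics. In the plane, a topological crossing of the separatrices gives positive entropy \cite{BW95}. The hard point is to verify such a hypothesis for a given equation. This is usually done for perturbations of autonomous equations \cite{BB99}, or for slowly varying or generic coefficients \cite{ACM99}. We have to do it for every weight satisfying $(a_{\#})$, and at an equilibrium which is parabolic.

We prove in Theorem~\ref{th-split} that the separatrices cross at each homoclinic of least action. If they did not, they would coincide, and there would be a holomorphic family of complex homoclinics. In the variable $x=u^{1-p}$ the weight becomes an additive real forcing term. Consequently $\im x$ solves a Sturm--Liouville equation in which the weight does not appear, and this makes $\im x$ monotone in $t$. Monotonicity yields enough compactness to continue the family, and also a positive lower bound for $x(\tau)$ when $x(\tau)$ is real and $a(\tau)<0$. The open mapping theorem then gives a contradiction.

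The idea of excluding a saddle connection by complex continuation is due to Ushiki \cite{Us80}, for entire diffeomorphisms. His theorem does not apply here, since solutions of \eqref{eq-main} blow up and $u^{p}$ need not be entire. The change of variable is well known in indefinite problems (see \cite{BZ15}). The equation for $\im x$ is a complex counterpart of an identity of Brown and Hess \cite{BH90}, which is also used in \cite{BF18}.

\medskip

The paper is organized as follows. Section~\ref{sec-2} fixes the notation and introduces the ground states. In Section~\ref{sec-3} we construct the complex stable and unstable manifolds. Section~\ref{sec-4} contains the splitting theorem. In Section~\ref{sec-5} we derive symbolic dynamics and count the subharmonics. Section~\ref{sec-6} contains the nonexistence result and the proof of Theorem~\ref{th-1.2}. Two variational lemmas are proved in Appendix~\ref{app-A}.

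\section{Setting and notation}\label{sec-2}

Unless stated otherwise, $a(t)$ is locally integrable, $T$-periodic and satisfies $(a_{\#})$. We set
\begin{equation*}
\kappa:=\frac{p}{p-1}>1,\qquad \nu:=2\kappa-1=\frac{p+1}{p-1}>1,
\end{equation*}
and we write $C$ for positive constants which may change from line to line. By uniqueness for the Cauchy problem, a nontrivial non-negative solution of \eqref{eq-main} on an open interval is positive.

Let $I_{j}:=[jT,(j+1)T]$ and let $E$ be the space of real functions $u\in H^{1}_{\rm loc}(\R)$ such that
\begin{equation*}
u'\in L^{2}(\R),\qquad P(u):=\sum_{j\in\Z}\max_{I_{j}}|u|^{p+1}<+\infty.
\end{equation*}
On $E$ we define
\begin{equation*}
Q(u):=\int_{\R}(u')^{2},\qquad G(u):=\int_{\R}a|u|^{p+1},\qquad J(u):=\frac{Q(u)}{2}-\frac{G(u)}{p+1},
\end{equation*}
and we consider the problem
\begin{equation}\label{eq-S}
S:=\inf\{Q(u)\colon u\in E,\ G(u)=1\}.
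\end{equation}
A \textit{ground state} is a function $U=S^{1/(p-1)}|u|$, where $u$ is a minimizer of \eqref{eq-S}. The next two lemmas are proved in Appendix~\ref{app-A}.

\begin{lemma}\label{lem-gs}
We have $S>0$ and ground states exist. They are positive solutions of \eqref{eq-main} which tend to zero at $\pm\infty$, and they satisfy $C^{-1}\leq\|U\|_{\infty}\leq C$. If a sequence of ground states does not tend to zero locally uniformly, then a subsequence converges uniformly on $\R$ to a ground state.
\end{lemma}

\begin{lemma}\label{lem-morse}
Let $U$ be a ground state and let $v\in E$ be a nontrivial solution of $v''+pa(t)U^{p-1}v=0$ with $vv'\to0$ at $-\infty$. Then $v$ has at most one zero.
\end{lemma}

For $u\in E$ with $G(u)>0$, a direct computation gives
\begin{equation}\label{eq-nehari}
\max_{\lambda>0}J(\lambda u)=\frac{1}{2\nu}\biggl(\frac{Q(u)}{G(u)^{2/(p+1)}}\biggr)^{\nu}\geq J_{0}:=\frac{S^{\nu}}{2\nu}.
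\end{equation}
The maximum is attained at $\lambda=(Q(u)/G(u))^{1/(p-1)}$. In particular, a positive $u\in E$ with $Q(u)=G(u)$ is a ground state if and only if $J(u)=J_{0}$.

The substitution $x=u^{1-p}$ transforms \eqref{eq-main} into
\begin{equation}\label{eq-x}
x''=\kappa\frac{(x')^{2}}{x}+(p-1)a(t).
\end{equation}
We shall consider solutions of \eqref{eq-x} with values in the slit plane
\begin{equation*}
\Sigma:=\C\setminus\oc{-\infty,0}.
\end{equation*}
\textit{The time $t$ is always real.} With such a solution we associate, using principal powers,
\begin{equation*}
u:=x^{-1/(p-1)},\qquad u^{p}:=u/x=x^{-\kappa},\qquad u^{p+1}:=u^{2}/x.
\end{equation*}
Then \eqref{eq-main} holds. Subscripts are shared by $x$ and $u$. For complex $u$ we put $Q(u):=\int_{\R}(u')^{2}$ and $G(u):=\int_{\R}au^{p+1}$, without moduli, and we define $J(u)$ accordingly.

\section{The complex stable and unstable manifolds}\label{sec-3}

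The equilibrium $u=0$ corresponds to $x=\infty$. We write $\Sigma_{R}:=\{\xi\in\Sigma\colon|\xi|>R\}$. Invariant manifolds of parabolic points are a classical subject (cf.~\cite{McG73}). We prove the version that we need, which allows complex data and an integrable weight.

\begin{lemma}\label{lem-stable}
There exist $R>0$ and, for all $t_{0}\in\R$ and $\xi\in\Sigma_{R}$, a solution $X^{+}=X^{+}(\cdot\,;t_{0},\xi)\colon\co{t_{0},+\infty}\to\Sigma$ of \eqref{eq-x} with $X^{+}(t_{0})=\xi$, such that the following properties hold.
\begin{itemize}
\item[$(i)$] $X^{+}(t)$ and $(X^{+})'(t)$ are holomorphic in $\xi$. The initial slope $(X^{+})'(t_{0})$ is continuous in $(t_{0},\xi)$ and $T$-periodic in $t_{0}$. Moreover,
\begin{equation}\label{eq-decay}
|X^{+}(t)|\geq C^{-1}\bigl(|\xi|+(t-t_{0})^{2}\bigr),\qquad|(X^{+})'(t)|\leq C|X^{+}(t)|^{1/2}.
\end{equation}
\item[$(ii)$] If $\xi$ is real, then $X^{+}$ is real and $(X^{+})'>0$. If $\xi$ is not real, then $X^{+}(t)$ is never real.
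\item[$(iii)$] Let $x\colon\co{t_{0},+\infty}\to\Sigma_{R}$ be a solution which is real, or which coincides for large $t$ with some $X^{+}(\cdot\,;t_{1},\xi)$. Then $x=X^{+}(\cdot\,;t_{0},x(t_{0}))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar a<0$ be the mean of $a$ and let $B$ be a $T$-periodic primitive of $a/\bar a-1$. Write $x=b\zeta^{2}$, with $b:=-(p-1)\bar a/(2\nu)>0$ and $\re\zeta>0$. Equation \eqref{eq-x} becomes
\begin{equation}\label{eq-zeta}
\zeta\zeta''=\nu\bigl((\zeta')^{2}-1-B'\bigr).
\end{equation}
In terms of $y:=\zeta'-1$, this reads $(y\zeta^{-2\nu})'=-\nu\zeta^{-2\nu-1}(y^{2}+B')$.

Let $\zeta_{0}:=(\xi/b)^{1/2}$. For a continuous $y\colon\co{t_{0},+\infty}\to\C$ with $\|y\|_{\infty}<1/2$, put $\zeta(t):=\zeta_{0}+\int_{t_{0}}^{t}(1+y)$. Since $\re\zeta_{0}>0$, we have $\re\zeta>0$ and
\begin{equation}\label{eq-size}
\tfrac13\bigl(|\zeta_{0}|+t-t_{0}\bigr)\leq|\zeta(t)|\leq2\bigl(|\zeta_{0}|+t-t_{0}\bigr).
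\end{equation}
An integration by parts shows that $\zeta$ solves \eqref{eq-zeta} if and only if $y=\mathcal Ty$, where
\begin{equation*}
(\mathcal Ty)(t):=-\frac{\nu B(t)}{\zeta(t)}+\nu\zeta(t)^{2\nu}\int_{t}^{+\infty}\zeta^{-2\nu-1}\Bigl(y^{2}+(2\nu+1)B\,\frac{1+y}{\zeta}\Bigr).
\end{equation*}
The map $\mathcal T$ is holomorphic in $(y,\xi)$ and, by \eqref{eq-size}, $\|\mathcal Ty\|_{\infty}\leq C(\|y\|_{\infty}^{2}+R^{-1/2})$. Fix $\delta\in\oo{0,1/4}$ small and then $R$ large, so that $\|\mathcal Ty\|_{\infty}\leq\delta/2$ whenever $\|y\|_{\infty}\leq2\delta$. By the Cauchy estimates, $\mathcal T$ is a contraction of the ball $\|y\|_{\infty}\leq\delta$, with constant $1/2$. We have obtained the following fact.
\begin{itemize}
\item[$(*)$] For $\xi\in\Sigma_{R}$, exactly one solution on $\co{t_{0},+\infty}$ has $x(t_{0})=\xi$ and $|y|\leq\delta$. This solution satisfies $|y|\leq\delta/2$.
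\end{itemize}
We call it $X^{+}$. After $t_{0}$ is translated to the origin, $\mathcal T$ depends continuously and periodically on $t_{0}$. Thus $(i)$ follows from the uniform contraction principle and \eqref{eq-size}.

For real $\xi$, uniqueness shows that $y$ is real, and then $\zeta'>0$. Now let $\xi$ be arbitrary and suppose that $\zeta(t_{1})$ is real for some $t_{1}$. Then $|\im\zeta_{0}|\leq\delta(t_{1}-t_{0})$, whence
\begin{equation*}
\zeta(t_{1})\geq\re\zeta_{0}+(1-\delta)(t_{1}-t_{0})\geq|\zeta_{0}|.
\end{equation*}
So $(*)$ applies at $t_{1}$. The solution is real after $t_{1}$, hence everywhere. This proves $(ii)$.

We turn to $(iii)$. If $x$ coincides with some $X^{+}$ for large $t$, let $t_{2}\geq t_{0}$ be the least time such that $|y|\leq\delta$ on $\co{t_{2},+\infty}$. By $(*)$ we have $|y(t_{2})|\leq\delta/2$, so $t_{2}=t_{0}$, as required.

If $x$ is real, set $Y:=\zeta'+\nu B/\zeta$. Then
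\begin{equation}\label{eq-Y}
Y-\zeta'=O(R^{-1/2}),\qquad\zeta Y'=\nu(Y^{2}-1)+O\bigl(R^{-1/2}(1+|Y|)\bigr).
\end{equation}
Enlarging $R$, we may assume that $|Y-\zeta'|<\delta/2$ and that, for some $c_{1}>0$,
\begin{equation*}
\zeta Y'\leq-c_{1}\ \text{ if } -\tfrac12\leq Y\leq1-\tfrac{\delta}{2},\qquad\zeta Y'\geq c_{1}\zeta'\ \text{ if } Y\geq1+\tfrac{\delta}{2}.
\end{equation*}
Suppose that $Y\leq1-\delta/2$ at some time. This inequality persists, so $\zeta'\leq1$ and $\int^{+\infty}dt/\zeta=+\infty$. Hence $Y\leq-1/2$ eventually, which contradicts $\zeta>0$. Suppose instead that $Y\geq1+\delta/2$ at some time. From then on $\zeta'\geq1$ and $dY/d\log\zeta\geq c_{1}$, so $Y\to+\infty$. By \eqref{eq-Y}, $d\log Y/d\log\zeta\to\nu$. Thus $\zeta'\geq\zeta^{(\nu+1)/2}$ eventually, and $\zeta$ blows up in finite time, again a contradiction. Therefore $|y|\leq\delta$ throughout and $(*)$ applies.
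\end{proof}

Reversing time, we obtain solutions $X^{-}(\cdot\,;t_{0},\xi)$ on $\oc{-\infty,t_{0}}$ with the symmetric properties. We use the same $R$ for both families.

Let $\mathcal H$ be the set of solutions $x\colon\R\to\Sigma$ of \eqref{eq-x} which coincide with some $X^{+}$ near $+\infty$ and with some $X^{-}$ near $-\infty$. We give $\mathcal H$ the distance $\|1/x_{1}-1/x_{2}\|_{\infty}$. By Lemma~\ref{lem-stable}, its real elements correspond exactly to the positive solutions of \eqref{eq-main} which tend to zero at $\pm\infty$. In this way we regard ground states as elements of $\mathcal H$.

Given $x_{0}\in\mathcal H$, choose any $t_{-}<t_{+}$ such that
\begin{equation}\label{eq-adm}
|x_{0}(t)|>R\quad\text{for all } t\notin\oo{t_{-},t_{+}}.
\end{equation}
For $\xi$ in a small disc around $\xi_{0}:=x_{0}(t_{-})$, define a continuous function $x_{\xi}\colon\R\to\Sigma$ as follows. On $\oc{-\infty,t_{+}}$ it is the solution which extends $X^{-}(\cdot\,;t_{-},\xi)$. On $\co{t_{+},+\infty}$ it is $X^{+}(\cdot\,;t_{+},x_{\xi}(t_{+}))$. We call $\xi\mapsto x_{\xi}$ a \textit{chart} at $x_{0}$. Its \textit{splitting function} is the holomorphic function
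\begin{equation*}
\Delta(\xi):=u_{\xi}'(t_{+}-0)-u_{\xi}'(t_{+}+0).
\end{equation*}

\begin{lemma}\label{lem-chart}
The map $\xi\mapsto x_{\xi}$ is a homeomorphism from the zero set of $\Delta$ onto a neighborhood of $x_{0}=x_{\xi_{0}}$ in $\mathcal H$. The functions $Q(u_{\xi})$ and $G(u_{\xi})$ are holomorphic, and
\begin{equation}\label{eq-action}
\frac{d}{d\xi}J(u_{\xi})=\Delta(\xi)\,\partial_{\xi}u_{\xi}(t_{+}),\qquad Q(u_{\xi})-G(u_{\xi})=\Delta(\xi)\,u_{\xi}(t_{+}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-decay} and the Cauchy estimates, locally uniformly in $\xi$,
\begin{equation}\label{eq-udecay}
|u_{\xi}|+|\partial_{\xi}u_{\xi}|\leq C(1+|t|)^{-\frac{2}{p-1}},\qquad|u'_{\xi}|+|\partial_{\xi}u'_{\xi}|\leq C(1+|t|)^{-\nu}.
\end{equation}
In particular $1/x_{\xi}$ depends continuously on $\xi$ in the uniform norm. Clearly $x_{\xi}\in\mathcal H$ if $\Delta(\xi)=0$. Conversely, every $x\in\mathcal H$ close to $x_{0}$ satisfies \eqref{eq-adm}, so that $x=x_{\xi}$ with $\xi=x(t_{-})$, by Lemma~\ref{lem-stable}$(iii)$. The bounds \eqref{eq-udecay} allow differentiation under the integral sign. Integrating by parts on the two sides of $t_{+}$ gives \eqref{eq-action}.
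\end{proof}

It follows that $J$ and the evaluations $x\mapsto x'(t)$ are continuous on $\mathcal H$. It also follows that $x_{0}$ is non-isolated in $\mathcal H$ if and only if $\Delta\equiv0$. In that case all the $x_{\xi}$ are non-isolated points of $\mathcal H$, with the same value of $J$.

\section{The main splitting result}\label{sec-4}

\begin{theorem}\label{th-split}
Assume $(a_{\#})$. In any chart at a ground state, the splitting function has a zero of finite odd order at $\xi_{0}$. In particular, ground states are isolated in $\mathcal H$, and there are finitely many of them up to translations in $T\Z$.
\end{theorem}

\subsection{General strategy and proof of Theorem~\ref{th-split}}\label{sec-4.1}

We say that a solution $x\colon\R\to\Sigma$ of \eqref{eq-x} is \textit{monotone with center $\tau$} if $\im x$ is a monotone function whose only zero is $\tau$. Note that $x(\tau)$ is then a positive real number. The proof rests on three lemmas, which are established in the next three subsections.

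\begin{lemma}\label{lem-open}
Let $x_{0}$ be a non-isolated point of $\mathcal H$ which is monotone or is a ground state. Then every non-real element of $\mathcal H$ close to $x_{0}$ is monotone.
\end{lemma}

\begin{lemma}\label{lem-compact}
Let $x_{n}\in\mathcal H$ be monotone with a common center $\tau$, and let $x_{n}(\tau)$ have a finite positive limit. Then a subsequence converges in $\mathcal H$. Its limit is real or is monotone with center $\tau$.
\end{lemma}

\begin{lemma}\label{lem-bound}
Let $\tau$ be a Lebesgue point of $a$ with $a(\tau)<0$. Then the values $x(\tau)$ of the monotone solutions with center $\tau$ are bounded away from zero.
\end{lemma}

\noindent\textit{Step 1. The order is finite.}
Suppose that some ground state is non-isolated. Let $\mathcal N$ be the set of non-isolated points of $\mathcal H$ with $J=J_{0}$. This set is closed in $\mathcal H$ and contains the image of a chart at each of its points. By \eqref{eq-action} and \eqref{eq-nehari}, its real elements are ground states. Since $a$ has negative mean, we can fix $\tau$ as in Lemma~\ref{lem-bound}. Define
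\begin{equation*}
\mathcal K:=\{x\in\mathcal N\colon x\text{ is real, or monotone with center }\tau\},\qquad m:=\inf_{x\in\mathcal K}x(\tau).
\end{equation*}
The set $\mathcal K$ is nonempty by assumption. Lemma~\ref{lem-bound} and the uniform bound on ground states give $m>0$.

Every sequence in $\mathcal K$ with $x_{n}(\tau)\to m$ has a subsequence converging in $\mathcal K$. This follows from Lemma~\ref{lem-gs} for real elements and from Lemma~\ref{lem-compact} for monotone ones. Hence $\{x\in\mathcal K\colon x(\tau)=m\}$ is nonempty and compact. Choose $x_{0}$ in this set with $|x_{0}'(\tau)|$ maximal, and take a chart at $x_{0}$. By Lemma~\ref{lem-open}, for $\xi$ near $\xi_{0}$,
\begin{equation*}
x_{\xi}(\tau)\in\R\quad\Longrightarrow\quad x_{\xi}\in\mathcal K.
\end{equation*}
If the holomorphic function $\xi\mapsto x_{\xi}(\tau)$ were non-constant, it would take real values smaller than $m$ at points arbitrarily close to $\xi_{0}$. Therefore $x_{\xi}(\tau)\equiv m$. Since the solutions $x_{\xi}$ are distinct, the function $\xi\mapsto x_{\xi}'(\tau)$ is non-constant. But its modulus has a local maximum at $\xi_{0}$, which is impossible.

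Thus all ground states are isolated and $\Delta\not\equiv0$. Those which attain their maximum in $[0,T]$ form a compact set, by Lemma~\ref{lem-gs}, and so they are finitely many.

\medskip
\noindent\textit{Step 2. The order is odd.}
Take a chart at a ground state and suppose that the order $n$ of the zero is even, so that $n\geq2$. Let $v:=\partial_{\xi}u_{\xi}|_{\xi=\xi_{0}}$. On $[t_{-},t_{+}]$ it solves the linearized equation, and $v(t_{-})\neq0$. We claim that $v(t_{+})\neq0$. Indeed, $u'_{\xi}(t_{+}+0)$ is a holomorphic function of $u_{\xi}(t_{+})$. So $v(t_{+})=0$ would give $v'(t_{+}-0)=\Delta'(\xi_{0})=0$, and then $v(t_{-})=0$.

By \eqref{eq-action}, for real $h\to0$ and $\xi=\xi_{0}+h$, we have
\begin{equation*}
J(u_{\xi})=J_{0}+\ell h^{n+1}+O(|h|^{n+2}),\qquad Q(u_{\xi})/G(u_{\xi})=1+O(h^{n}),
\end{equation*}
with $\ell\neq0$. Here $u_{\xi}$ is a positive element of $E$. The function $\lambda\mapsto J(\lambda u_{\xi})$ has its maximum at $\lambda=1+O(h^{n})$. Since its derivative vanishes there,
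\begin{equation*}
\max_{\lambda>0}J(\lambda u_{\xi})=J(u_{\xi})+O(h^{2n})=J_{0}+\ell h^{n+1}+O(|h|^{n+2}).
\end{equation*}
As $n+1$ is odd, this is less than $J_{0}$ for small $h$ of a suitable sign, in contradiction with \eqref{eq-nehari}.
\qed

\subsection{The equation for the imaginary part}\label{sec-4.2}

Let $x$ be a nowhere vanishing solution of \eqref{eq-x}, for any real locally integrable weight. Put $\eta:=\im x$ and $r:=x'/x$. Since $\bar rx'=|r|^{2}x$, we have $\im(rx')=2(\re r)\eta'-|r|^{2}\eta$. The imaginary part of \eqref{eq-x} is therefore
\begin{equation}\label{eq-eta}
\eta''-2\kappa(\re r)\eta'+\kappa|r|^{2}\eta=0.
\end{equation}
In particular, the zeros of $\eta$ are simple unless $x$ is real. If $x$ takes values in $\Sigma$, we set
\begin{equation*}
w:=u^{p}=x^{-\kappa}.
\end{equation*}
Then $w'=-\kappa rw$, and \eqref{eq-eta} takes the form
\begin{equation}\label{eq-SL}
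\bigl(|w|^{2}\eta'\bigr)'+\kappa^{-1}|w'|^{2}\eta=0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-open}]
Take a chart at $x_{0}$, so that $\Delta\equiv0$. Let $x_{\xi}$ be non-real and put $\eta_{\xi}:=\im x_{\xi}$. By Lemma~\ref{lem-stable}$(ii)$, $\eta_{\xi}$ has no zeros outside $\oo{t_{-},t_{+}}$. In particular $\im\xi\neq0$.

Let $\xi\to\xi_{0}$. If $x_{0}$ is monotone, then $\eta_{\xi}\to\im x_{0}$ in $\mathcal C^{1}([t_{-},t_{+}])$. If $x_{0}=U^{1-p}$ is a ground state, then $x_{\xi}$ is real for real $\xi$. Hence, in the same space,
\begin{equation*}
\frac{\eta_{\xi}}{\im\xi}\to\partial_{\xi}x_{\xi}\big|_{\xi=\xi_{0}}=(1-p)U^{-p}v,\qquad v:=\partial_{\xi}u_{\xi}\big|_{\xi=\xi_{0}}.
\end{equation*}
By \eqref{eq-udecay}, Lemma~\ref{lem-morse} applies to $v$. In both cases the limit has at most one zero, which is simple. So $\eta_{\xi}$ has at most one zero in $\R$ when $\xi$ is close to $\xi_{0}$.

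The function $F:=|w_{\xi}|^{2}\eta_{\xi}'$ tends to zero at $\pm\infty$, by \eqref{eq-decay}. Integrating \eqref{eq-SL} and using $w_{\xi}'\not\equiv0$, we see that $\eta_{\xi}$ changes sign. Suppose, for instance, that it is negative before its zero and positive after it. By \eqref{eq-SL}, $F$ is first non-decreasing and then non-increasing. Hence $F\geq0$, and $\eta_{\xi}$ is monotone.
\end{proof}

\subsection{Compactness of monotone solutions}\label{sec-4.3}

Let $x$ be monotone with center $\tau$, again for any real locally integrable weight. On $\oo{\tau,+\infty}$ the function $H:=|w|^{2}\eta'/\eta$ is non-negative and, by \eqref{eq-SL},
\begin{equation*}
H'=-\kappa^{-1}|w'|^{2}-H^{2}|w|^{-2}.
\end{equation*}
Thus $\int_{t}^{+\infty}|w'|^{2}\leq\kappa H(t)$. If $H(t)>0$, then $H>0$ and $(1/H)'\geq|w|^{-2}$ on $\oc{\tau,t}$. In all cases we obtain
\begin{equation}\label{eq-key}
\int_{t}^{+\infty}|w'|^{2}\leq\kappa\biggl(\int_{\tau}^{t}|w|^{-2}\biggr)^{-1},\qquad t>\tau.
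\end{equation}
A symmetric estimate holds for $t<\tau$. So the size of a monotone solution is controlled everywhere by its behavior near the center, independently of the weight.

\begin{lemma}\label{lem-local}
Let $a_{n}\to a_{\infty}$ in $L^{1}_{\rm loc}(\R)$ be real weights. Let $x_{n}$ be a monotone solution with center $\tau$ for the weight $a_{n}$, and let $x_{n}(\tau)$ have a finite positive limit. Then a subsequence converges in $\mathcal C^{1}_{\rm loc}(\R)$ to a solution for the weight $a_{\infty}$. The limit is real and positive, or is monotone with center $\tau$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq-claim}
(t_{n})\text{ and }(u_{n}(t_{n}))\text{ bounded}\quad\Longrightarrow\quad\bigl(u_{n}'(t_{n})/u_{n}(t_{n})\bigr)\text{ bounded}.
\end{equation}
Otherwise $L_{n}:=|u_{n}'(t_{n})/u_{n}(t_{n})|\to+\infty$ along a subsequence. The functions $v_{n}(s):=u_{n}(t_{n}+s/L_{n})/u_{n}(t_{n})$ satisfy
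\begin{equation*}
v_{n}(0)=1,\qquad|v_{n}'(0)|=1,\qquad|v_{n}''|\leq CL_{n}^{-2}|a_{n}(t_{n}+s/L_{n})|\,|v_{n}|^{p}.
\end{equation*}
The coefficient of $|v_{n}|^{p}$ tends to zero in $L^{1}_{\rm loc}$. Hence a subsequence converges in $\mathcal C^{1}_{\rm loc}(\R)$ to $1+\omega s$, with $|\omega|=1$.

Suppose that $\omega\notin\R$. Along a further subsequence,
\begin{equation*}
\frac{x_{n}(t_{n}+s/L_{n})}{|x_{n}(t_{n})|}\to\sigma(1+\omega s)^{1-p},\qquad|\sigma|=1.
\end{equation*}
The imaginary part of the limit is monotone and tends to zero as $s\to\pm\infty$. So it vanishes identically. This is impossible, because the argument of $1+\omega s$ is not constant.

Suppose that $\omega=\pm1$. Then $|v_{n}|$ attains its minimum over $[-2,2]$, which is positive, at an interior point $s_{n}\to-\omega$. At this point $v_{n}'/v_{n}$ is purely imaginary, while $v_{n}(s_{n})\to0$ and $v_{n}'(s_{n})\to\omega$. Replacing $t_{n}$ by $t_{n}+s_{n}/L_{n}$, we are in the previous case, with $\omega=\pm i$. This proves \eqref{eq-claim}.

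Taking $t_{n}=\tau$ in \eqref{eq-claim}, we may assume that $x_{n}'(\tau)$ converges. By continuous dependence, $x_{n}$ converges in $\mathcal C^{1}$ on a neighborhood of $\tau$ to a nowhere vanishing function. Estimate \eqref{eq-key} and its symmetric version then give
\begin{equation}\label{eq-w}
\int_{\R}|w_{n}'|^{2}\leq C,\qquad|w_{n}(t)|^{2}\leq C(1+|t|).
\end{equation}
So the $u_{n}$ are locally uniformly bounded. By \eqref{eq-claim}, so are the $x_{n}'/x_{n}$, and therefore also $x_{n}$, $1/x_{n}$ and $x_{n}'$. Thus a subsequence converges in $\mathcal C^{1}_{\rm loc}(\R)$ to a nowhere vanishing solution $x$, with $x(\tau)>0$ and $\im x$ monotone. By \eqref{eq-eta}, either $\im x\equiv0$, or $\tau$ is a simple zero of $\im x$ and hence its only zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-compact}]
Apply Lemma~\ref{lem-local} with $a_{n}=a$ and let $x$ be the limit. From \eqref{eq-key} and \eqref{eq-w} we get, for large $L$,
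\begin{equation}\label{eq-tail}
\int_{|t|\geq L}|w_{n}'|^{2}\leq\frac{C}{\log L}.
\end{equation}
We claim that $w_{n}(t)\to0$ as $|t|\to+\infty$, uniformly in $n$. If not, by \eqref{eq-tail} there are intervals $I_{j_{i}}$, with $|j_{i}|\to+\infty$, and indices $n_{i}$ such that $|w_{n_{i}}|$ is bounded away from zero on $I_{j_{i}}$. The functions $z_{i}:=x_{n_{i}}(\cdot+j_{i}T)$ are then bounded on $[0,T]$, and \eqref{eq-tail} gives $z_{i}'/z_{i}\to0$ in $L^{2}(0,T)$. Consequently
\begin{equation*}
(p-1)a=z_{i}''-\kappa z_{i}(z_{i}'/z_{i})^{2}\to0
\end{equation*}
in the sense of distributions on $\oo{0,T}$. Since $a\not\equiv0$, the claim is proved.

It follows that $1/x_{n}\to1/x$ uniformly on $\R$, and that $|x_{n}(t)|\geq2R$ for $|t|\geq L$, with $L$ independent of $n$. By Lemma~\ref{lem-stable}$(iii)$, $x_{n}=X^{\pm}(\cdot\,;\pm L,x_{n}(\pm L))$ on the two half-lines. Since $x(\pm L)\in\Sigma_{R}$, these identities pass to the limit. Hence $x\in\mathcal H$.
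\end{proof}

\subsection{The a priori bound where the weight is negative}\label{sec-4.4}

\begin{proof}[Proof of Lemma~\ref{lem-bound}]
Suppose that $x_{n}$ are monotone with center $\tau$ and that $\varepsilon_{n}:=x_{n}(\tau)^{1/2}\to0$. The function $\varepsilon_{n}^{-2}x_{n}(\tau+\varepsilon_{n}s)$ is a monotone solution for the weight $a(\tau+\varepsilon_{n}s)$. Its center is $0$, where it takes the value $1$. Since $\tau$ is a Lebesgue point, these weights converge in $L^{1}_{\rm loc}$ to the constant $-\alpha:=a(\tau)<0$. Lemma~\ref{lem-local} provides a solution $x\colon\R\to\Sigma$ for this constant weight, that is,
\begin{equation*}
u''=\alpha u^{p}\quad\text{on }\R.
\end{equation*}
No positive real solution of this equation is defined on the whole line. So $x$ is monotone with center $0$. Conjugating if necessary, we have $\eta'(0)>0$ and $\eta>0$ on $\oo{0,+\infty}$. Since $|x|\geq\eta(1)$ on $\co{1,+\infty}$, the function $u$ is bounded on $\co{0,+\infty}$.

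Let $\theta:=\arg x\in\oo{-\pi,\pi}$. Then $|u|^{2}\theta'=-(p-1)\im(\bar uu')$, and hence
\begin{equation*}
\bigl(|u|^{2}\theta'\bigr)'=(p-1)\alpha\,\frac{|u|^{2}}{|x|^{2}}\,\eta>0\quad\text{on }\oo{0,+\infty}.
\end{equation*}
As $\theta'(0)>0$ and $u$ is bounded, $\theta'$ has a positive lower bound on $\co{0,+\infty}$. This contradicts $\theta<\pi$.
\end{proof}

\section{Subharmonic solutions and complex dynamics}\label{sec-5}

Fix a ground state $U$. For a nonempty set $Z\subseteq\Z$, put
\begin{equation*}
U_{Z}(t):=\sup_{j\in Z}U(t-jT).
\end{equation*}
The \textit{gaps} of $Z$ are the differences between its consecutive elements.

\subsection{Solutions with prescribed bumps}\label{sec-5.1}

\begin{theorem}\label{th-shadow}
For every $\varepsilon\in\oo{0,\|U\|_{\infty}}$ there is an integer $N_{0}$ with the following property. If $Z\neq\emptyset$ and all the gaps of $Z$ are at least $N_{0}$, then \eqref{eq-main} has a positive solution $u_{Z}$ such that
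\begin{equation}\label{eq-shadow}
|u_{Z}(t)-U_{Z}(t)|\leq\varepsilon\quad\text{for all } t\in\R.
\end{equation}
If $Z+k=Z$, then $u_{Z}$ is $kT$-periodic. If $Z$ is finite, then $u_{Z}\to0$ at $\pm\infty$.
\end{theorem}

\begin{proof}
Let $\rho:=R^{-1/(p-1)}$ and $M:=\|U\|_{\infty}+\varepsilon+\rho$. We work with the truncated equation
\begin{equation}\label{eq-trunc}
u''+a(t)\min\{u^{+},M\}^{p}=0,
\end{equation}
whose Cauchy problems have unique global solutions.

\smallskip
\noindent\textit{Step 1. Motion near the origin.}
For $0<\beta<\rho$, let $\varphi^{\pm}(t,\beta)$ be the value of $u'(t)$ for the solution $x=X^{\pm}(\cdot\,;t,\beta^{1-p})$. By Lemma~\ref{lem-stable}, these functions are continuous and $T$-periodic in $t$, and they satisfy $\varphi^{+}<0<\varphi^{-}$ and $|\varphi^{\pm}(t,\beta)|\leq C\beta$. By part $(iii)$ of that lemma, $u'-\varphi^{+}(t,u)$ keeps its sign along a solution as long as $0<u<\rho$. For a solution with $0<u(t_{0})<\rho$, we deduce two facts.
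\begin{itemize}
\item[$(a)$] If $u'(t_{0})\leq\varphi^{+}(t_{0},u(t_{0}))$, then $u$ is non-increasing on $\co{t_{0},+\infty}$.
\item[$(b)$] If $u'(t_{0})>\varphi^{+}(t_{0},u(t_{0}))$, then $u$ reaches $\rho$ at a later time and is positive until then.
\end{itemize}
For $(a)$, note that $u$ is affine once it has reached zero. For $(b)$, note that $u$ cannot stay in $\oo{0,\rho}$ forever, by Lemma~\ref{lem-stable}$(iii)$. If it left this interval through $0$, the inequality $u'>\varphi^{+}(t,u)$ would force a double zero.

We also need a property of long passages.
\begin{itemize}
\item[$(c)$] Given $0<\beta_{1}<\beta_{2}<\rho$ and $\gamma_{0}>0$, there is $L>0$ such that the following holds whenever $u(t)\geq\beta_{1}$. If $0<u\leq\beta_{2}$ on $[t-L,t]$, then $u'(t)>0$ and $|u'(t)-\varphi^{-}(t,u(t))|<\gamma_{0}$. If $0<u\leq\beta_{2}$ on $[t,t+L]$, then $u'(t)<0$.
\end{itemize}
Indeed, take counterexamples with $L\to+\infty$, translated so that $t\in[0,T]$. A subsequence converges to a solution with values in $\oc{0,\beta_{2}}$ on a half-line. By Lemma~\ref{lem-stable}$(iii)$, its slope at the endpoint is given by $\varphi^{-}$ in the first case and by $\varphi^{+}$ in the second. This is a contradiction.

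\smallskip
\noindent\textit{Step 2. A rectangle of initial data.}
Choose $t_{-}<t_{+}$ such that $U<\min\{\rho,\varepsilon\}$ outside $\oo{t_{-},t_{+}}$ and $U(t_{+})<U(t_{-})$. Let $u=u_{\beta,\gamma}$ be the solution of \eqref{eq-trunc} with
\begin{equation*}
u(t_{-})=\beta,\qquad u'(t_{-})=\varphi^{-}(t_{-},\beta)+\gamma,
\end{equation*}
and put $D(\beta,\gamma):=u'(t_{+})-\varphi^{+}(t_{+},u(t_{+}))$. Then $D(\beta,0)=\Delta(\beta^{1-p})$. By Theorem~\ref{th-split}, this function changes sign at $\beta=U(t_{-})$. Choosing first $\beta_{1}<U(t_{-})<\beta_{2}<\min\{\rho,\varepsilon\}$ close to each other, and then $\gamma_{0}$ small, we obtain a rectangle $\mathcal R:=[\beta_{1},\beta_{2}]\times[-\gamma_{0},\gamma_{0}]$ such that $D$ is negative on one of the sides $\beta=\beta_{1}$, $\beta=\beta_{2}$ and positive on the other. We may also require that, on $\mathcal R$, we have $u(t_{+})<\beta_{1}$ and
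\begin{itemize}
\item[$(P_{1})$] $u>0$ and $|u-U|<\varepsilon$ on $[t_{-},t_{+}]$.
\end{itemize}
Take $L$ from $(c)$. For integers $n$ with $t_{n}:=t_{-}+nT\geq t_{+}+2L$, define the continuous function
\begin{equation*}
m_{n}(\beta,\gamma):=\max_{[t_{+},t_{n}]}u_{\beta,\gamma}.
\end{equation*}
We claim that there is such an integer $N_{0}$ for which the following hold for all $n\geq N_{0}$.
\begin{itemize}
\item[$(P_{2})$] $m_{n}<\beta_{1}$ on one of the sides $\beta=\beta_{1}$, $\beta=\beta_{2}$, and $m_{n}>\beta_{2}$ on the other.
\item[$(P_{3})$] If $m_{n}(\beta,\gamma)\in[\beta_{1},\beta_{2}]$, then $u>0$ on $[t_{+},t_{n}]$, the maximum is attained only at $t_{n}$, $u'(t_{n})>0$ and $|u'(t_{n})-\varphi^{-}(t_{-},u(t_{n}))|<\gamma_{0}$.
\end{itemize}
Where $D\leq0$, fact $(a)$ gives $m_{n}=u(t_{+})<\beta_{1}$. On the side where $D>0$, fact $(b)$ and compactness give $m_{n}>\beta_{2}$ for all large $n$. This proves $(P_{2})$. If $m_{n}\in[\beta_{1},\beta_{2}]$, then $D>0$, and $(b)$ gives $0<u\leq\beta_{2}$ on $[t_{+},t_{n}]$. The maximum is not attained at $t_{+}$. Nor is it attained at an interior point, because such a point is at distance at least $L$ from one endpoint, and $(c)$ applies. The rest of $(P_{3})$ follows from $(c)$ at $t=t_{n}$.

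\smallskip
\noindent\textit{Step 3. Periodic sets.}
Let $Z$ be periodic, with gaps $n_{1},\dots,n_{q}\geq N_{0}$ in a minimal period. Let $\Pi$ be the nearest point projection of $\R$ onto $[-\gamma_{0},\gamma_{0}]$. For unknowns $(\beta^{i},\gamma^{i})\in\mathcal R$, with $i\in\Z/q\Z$, consider the system
\begin{equation}\label{eq-miranda}
\begin{cases}
\,m_{n_{i}}(\beta^{i},\gamma^{i})-\beta^{i+1}=0,\\
\,\gamma^{i+1}-\Pi\bigl(u'_{\beta^{i},\gamma^{i}}(t_{n_{i}})-\varphi^{-}(t_{-},\beta^{i+1})\bigr)=0.
\end{cases}
\end{equation}
The Poincar\'e--Miranda theorem (see \cite{Ku97}) states that a continuous map from a box in $\R^{d}$ to $\R^{d}$ has a zero if each component has weakly opposite signs on the two corresponding faces. By $(P_{2})$, the first expression in \eqref{eq-miranda} has opposite signs on the faces $\beta^{i}=\beta_{1}$ and $\beta^{i}=\beta_{2}$. The second has weakly opposite signs on the faces $\gamma^{i+1}=\pm\gamma_{0}$. So \eqref{eq-miranda} has a solution. By $(P_{3})$, it satisfies
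\begin{equation*}
u_{\beta^{i},\gamma^{i}}(t_{n_{i}})=\beta^{i+1},\qquad u'_{\beta^{i},\gamma^{i}}(t_{n_{i}})=\varphi^{-}(t_{-},\beta^{i+1})+\gamma^{i+1}.
\end{equation*}
The translated arcs thus join to form a periodic solution $u_{Z}$ with values in $\oo{0,M}$, which solves \eqref{eq-main}. On the disjoint \textit{windows} $[t_{-},t_{+}]+jT$, $j\in Z$, we have $|u_{Z}-U(\cdot-jT)|<\varepsilon$. Outside them, $0<u_{Z}\leq\beta_{2}<\varepsilon$. Since $0<U(\cdot-jT)<\varepsilon$ outside the $j$-th window, \eqref{eq-shadow} follows.

\smallskip
\noindent\textit{Step 4. General sets.}
Apply Step 3 to $(Z\cap[-n,n])+(2n+N_{0})\Z$ and let $n\to+\infty$. The solutions are uniformly bounded, so a subsequence converges in $\mathcal C^{1}_{\rm loc}$ to a non-negative solution satisfying \eqref{eq-shadow}. It is nontrivial because $\varepsilon<\|U\|_{\infty}$, and hence it is positive. If $Z$ is finite, then $u_{Z}\leq\beta_{2}<\rho$ for large $|t|$, and $u_{Z}\to0$ by Lemma~\ref{lem-stable}.
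\end{proof}

\subsection{Stability under perturbation}\label{sec-5.2}

\begin{theorem}\label{th-stable}
Let $\varepsilon$ and $N_{0}$ be as above and let $N_{1}\geq N_{0}$. There exist $r,K,\delta>0$ with the following property. Let $f\colon\R\times[0,K]\times[-K,K]\to\R$ be a Carath\'eodory function, $T$-periodic in $t$, with
\begin{equation}\label{eq-small}
\int_{0}^{T}\max_{s,y}|f(t,s,y)|\,dt\leq\delta.
\end{equation}
Let $Z\subseteq\Z$ be unbounded above and below, with all its gaps in $[N_{0},N_{1}]$. Then
\begin{equation}\label{eq-pert}
u''+a(t)u^{p}=f(t,u,u')
\end{equation}
has a solution $u_{Z}$ satisfying \eqref{eq-shadow}, $r\leq u_{Z}\leq K$ and $|u_{Z}'|\leq K$. It is $kT$-periodic if $Z+k=Z$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. Choose $K>M$ such that $|u'_{\beta,\gamma}|<K$ on $[t_{-},t_{N_{1}}]$ for all $(\beta,\gamma)\in\mathcal R$. Extend $f(t,\cdot,\cdot)$ to $\R^{2}$ by projecting onto $[0,K]\times[-K,K]$, and put it on the right-hand side of \eqref{eq-trunc}.

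Assume first that $f$ is Lipschitz in $(s,y)$, with an integrable constant. By Gronwall's lemma, the solutions with data in $\mathcal R$ differ from the unperturbed ones by at most $C\delta$ in $\mathcal C^{1}([t_{-},t_{N_{1}}])$, with $C$ independent of $f$. For small $\delta$, properties $(P_{1})$ and $(P_{2})$ therefore persist for $N_{0}\leq n\leq N_{1}$. So does $(P_{3})$. Indeed, as $\delta\to0$, the data for which the perturbed $m_{n}$ lies in $[\beta_{1},\beta_{2}]$ approach the compact set of data for which the unperturbed $m_{n}$ does, and the conclusion of $(P_{3})$ is an open condition in $\mathcal C^{1}$. For the same reason, the corresponding arcs have a common lower bound $r>0$ on $[t_{-},t_{n}]$. Step 3 above used only $(P_{1})$--$(P_{3})$, so it gives the result for periodic $Z$.

A general $Z$ agrees on any bounded interval with a periodic set whose gaps lie in $[N_{0},N_{1}]$. A general $f$ can be mollified in $(s,y)$ without increasing the bound in \eqref{eq-small}. Since $r$, $K$ and $\delta$ do not depend on these approximations, the Ascoli--Arzel\`a theorem and dominated convergence complete the proof.
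\end{proof}

\subsection{Symbolic dynamics and the number of subharmonics}\label{sec-5.3}

\begin{corollary}\label{cor-chaos}
There exist $K,\delta>0$ such that \eqref{eq-pert} has chaotic positive solutions for every $f$ as in Theorem~\ref{th-stable}.
\end{corollary}

\begin{proof}
Take $\varepsilon:=\|U\|_{\infty}/5$ and $N_{1}:=5N_{0}$, and let $t^{*}$ be a maximum point of $U$. The windows have length less than $N_{0}T$. By \eqref{eq-shadow},
\begin{equation}\label{eq-code}
u_{Z}(t^{*}+jT)\geq4\varepsilon\ \text{ for } j\in Z,\qquad u_{Z}\leq2\varepsilon\ \text{ outside the windows}.
\end{equation}

Set $N:=2N_{0}$, $r_{1}:=2\varepsilon$ and $r_{2}:=4\varepsilon$. Let $\mathcal F$ consist of all the solutions with $r\leq u\leq K$, $|u'|\leq K$ and $u(t^{*}+iNT)\notin\oo{r_{1},r_{2}}$ for every $i$. This family is compact and invariant. A sequence $(s_{i})$ is the code of $u_{Z}$ for
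\begin{equation*}
Z=\{iN\colon s_{i}=1\}\cup(N_{0}+N\Z).
\end{equation*}
This proves $(C_{1})$.

For large $k$, write $k=2qN_{0}+l$ with $3N_{0}\leq l<5N_{0}$. Consider the $2^{q}$ sets $Z=A+k\Z$, where $A$ consists of $0,2N_{0},\dots,2qN_{0}$ and of an arbitrary subset of $\{N_{0},3N_{0},\dots,(2q-1)N_{0}\}$. By \eqref{eq-code}, they give distinct $kT$-periodic solutions. For each of these, the set $\{u_{Z}<3\varepsilon\}$ has, modulo $kT$, exactly one component longer than $2N_{0}T$, namely the one produced by the gap $l$. Hence the minimal period is $kT$. We obtain at least $2^{q}/k$ classes up to translations in $T\Z$, which proves $(C_{2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1.1}$(i)$]
Apply Corollary~\ref{cor-chaos} with $f=0$. For the last assertion, apply Theorem~\ref{th-shadow} with $\varepsilon=\|U\|_{\infty}/5$ and $Z=\{0,n\}$. By \eqref{eq-code}, the diameter of $\{u_{Z}\geq3\varepsilon\}$ is finite and tends to infinity with $n$. So infinitely many of these solutions are distinct up to translation.
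\end{proof}

\section{Related results}\label{sec-6}

We first show that $(a_{\#})$ is necessary. Results of this type go back to Butler \cite{Bu76a}. We include a short proof for integrable weights.

\begin{proof}[Proof of Theorem~\ref{th-1.1}$(ii)$]
Let $u$ be a bounded positive solution on $\R$. If $a\leq0$, then $u$ is convex, hence constant, and $a\equiv0$. So it remains to exclude the case $\int_{0}^{T}a\geq0$. In this case $A(t):=\int_{0}^{t}a$ is bounded below for $t\geq0$. By \eqref{eq-x},
\begin{equation*}
x'(t)=x'(0)+(p-1)A(t)+\kappa W(t),\qquad W(t):=\int_{0}^{t}\frac{(x')^{2}}{x}.
\end{equation*}
Suppose that $W\to+\infty$ and fix $\kappa_{1}\in\oo{1,\kappa}$. For large $t$ we have $x'\geq\kappa_{1}W$, and so $W'/W\geq\kappa_{1}x'/x$. Thus $x'\geq C^{-1}x^{\kappa_{1}}$, and $x$ blows up in finite time, which is impossible.

Hence $W$ is bounded. Then $(\sqrt x)'\in L^{2}(0,+\infty)$ and $x(t)\leq C(1+t)$. This forces $\int_{0}^{T}a=0$, so that $A$ is periodic and non-constant. Since $x'-(p-1)A$ converges, the integrals $\int_{I_{j}}(x')^{2}$ are bounded away from zero for large $j$. Therefore $\int_{I_{j}}(x')^{2}/x\geq1/(Cj)$, in contradiction with the boundedness of $W$.
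\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1.2}]
Let $\ell>0$ be the limit of $g(s)/s^{p}$ and put $u=\sigma v$, where $\lambda\ell\sigma^{p-1}=1$. Then \eqref{eq-g} becomes $v''+a(t)v^{p}=f(t,v,v')$, with
\begin{equation*}
f(t,s,y)=-cy+a(t)\Bigl(s^{p}-\frac{g(\sigma s)}{\ell\sigma^{p}}\Bigr).
\end{equation*}
As $\lambda\to+\infty$ we have $\sigma\to0$, and the expression in parentheses tends to zero uniformly on $[0,K]$. So \eqref{eq-small} holds for $|c|<\delta/(2KT)$ and large $\lambda$, and Corollary~\ref{cor-chaos} applies.
\end{proof}

The same rescaling gives two further results. The second concerns the Minkowski-curvature equation, for which chaos was obtained in \cite{BF20} when the negative part of the weight is large.

\begin{corollary}\label{cor-6.1}
Assume $(a_{\#})$, let $p>1$ and let $g\colon\co{0,+\infty}\to\R$ be continuous.
\begin{itemize}
\item[$(i)$] If $g(s)/s^{p}$ has a finite positive limit as $s\to+\infty$, then \eqref{eq-g} has chaotic positive solutions for all small $\lambda>0$ and small $|c|$.
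\item[$(ii)$] If $g(s)/s^{p}$ has a finite positive limit as $s\to0^{+}$, then
\begin{equation*}
\biggl(\frac{u'}{\sqrt{1-(u')^{2}}}\biggr)'+\lambda a(t)g(u)=0
\end{equation*}
has chaotic positive solutions for all large $\lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
In case $(i)$ we have $\sigma\to+\infty$ as $\lambda\to0^{+}$, and again $g(\sigma s)/(\ell\sigma^{p})\to s^{p}$ uniformly on $[0,K]$. In case $(ii)$ the term $g(\sigma s)$ in $f$ is multiplied by $(1-\sigma^{2}y^{2})^{3/2}$, which tends to $1$ uniformly for $|y|\leq K$ as $\sigma\to0$.
\end{proof}

\begin{remark}\label{rem-6.1}
The proof of Theorem~\ref{th-split} uses the exact form of the nonlinearity, through \eqref{eq-SL}, and also the variational structure. We do not know whether $(a_{\#})$ implies chaos for \eqref{eq-g} with $c=0$, an arbitrary convex superlinear $g$ and every $\lambda>0$. Nor do we know the threshold for chaos when the friction is not small.
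$\hfill\lhd$
\end{remark}

\appendix
\section{Ground states}\label{app-A}

\begin{proof}[Proof of Lemma~\ref{lem-gs}]
A function concentrated near a Lebesgue point where $a>0$ has $G>0$, so the constraint in \eqref{eq-S} can be met. For $u\in E$, put $M_{j}:=\max_{I_{j}}|u|$ and $d_{j}:=\|u'\|_{L^{2}(I_{j})}$. The oscillation of $u$ on $I_{j}$ is at most $\sqrt T\,d_{j}$. Since $a$ has negative mean, there are $K_{0},c_{1}>0$ such that
\begin{equation*}
\int_{I_{j}}a|u|^{p+1}\leq-c_{1}M_{j}^{p+1}\quad\text{whenever } M_{j}>K_{0}d_{j}.
\end{equation*}
Summing over $j$, we obtain
\begin{equation}\label{eq-coercive}
G(u)+c_{1}P(u)\leq C\sum_{M_{j}\leq K_{0}d_{j}}M_{j}^{p+1}\leq C\,Q(u)\min\bigl\{\|u\|_{\infty},Q(u)^{1/2}\bigr\}^{p-1}.
\end{equation}
Hence $S>0$. Moreover, along any minimizing sequence $(u_{n})$, the numbers $P(u_{n})$ and $\|u_{n}\|_{\infty}$ are bounded, and $\|u_{n}\|_{\infty}$ is bounded away from zero. Such a sequence is also equicontinuous.

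Suppose that a minimizing sequence converges locally uniformly to $u\not\equiv0$. Then $u\in E$, $u_{n}'\to u'$ weakly in $L^{2}$, and $\vartheta:=Q(u)/S\in\oc{0,1}$. We have $Q(u_{n}-u)\to(1-\vartheta)S$. The Brezis--Lieb lemma \cite{BL83} states that $\|f_{n}\|_{q}^{q}-\|f_{n}-f\|_{q}^{q}\to\|f\|_{q}^{q}$ if $(f_{n})$ is bounded in $L^{q}$ and converges to $f$ almost everywhere. Applying it with the measures $a^{\pm}(t)\,dt$, and using $G\leq(Q/S)^{(p+1)/2}$, we get
\begin{equation*}
1=G(u)+\lim_{n\to\infty}G(u_{n}-u)\leq\vartheta^{\frac{p+1}{2}}+(1-\vartheta)^{\frac{p+1}{2}}.
\end{equation*}
Therefore $\vartheta=1$ and $G(u)=1$, so that $u$ is a minimizer and $Q(u_{n}-u)\to0$. The inequality $\|v\|_{\infty}^{p+3}\leq C\,Q(v)\int_{\R}|v|^{p+1}$, applied to $v=u_{n}-u$, shows that the convergence is uniform.

After translations in $T\Z$, every minimizing sequence has a subsequence of this kind. So minimizers exist. If $u$ is one, so is $|u|$, and $|u|''+Sa(t)|u|^{p}=0$. Thus ground states are positive solutions of \eqref{eq-main}, and they tend to zero because $P$ is finite. The remaining assertions follow by applying the above to sequences of minimizers.
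\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-morse}]
Consider the bilinear form
\begin{equation*}
\mathcal B(\phi,\psi):=\int_{\R}\bigl(\phi'\psi'-paU^{p-1}\phi\psi\bigr),\qquad\phi,\psi\in E,
\end{equation*}
and the hyperplane $E_{0}:=\{\phi\in E\colon\int_{\R}aU^{p}\phi=0\}$. The functional $Q-S\,G^{2/(p+1)}$ is non-negative on $\{G>0\}$ and vanishes at $U$, where $G(U)=S^{\nu}$. Its second variation at $U$ gives $\mathcal B(\phi,\phi)\geq0$ for $\phi\in E_{0}$.

Suppose that $v$ vanishes at $t_{1}<t_{2}$. Let $\phi$ be equal to $c_{1}v$ on $\oc{-\infty,t_{1}}$, to $c_{2}v$ on $[t_{1},t_{2}]$ and to zero elsewhere. Choose $(c_{1},c_{2})\neq(0,0)$ so that $\phi\in E_{0}$. An integration by parts gives $\mathcal B(\phi,\phi)=0$. By the Cauchy--Schwarz inequality, $\mathcal B(\phi,\cdot)$ vanishes on $E_{0}$. Hence $\phi''+paU^{p-1}\phi$ is a multiple of $aU^{p}$ in the sense of distributions, and $\phi$ is of class $\mathcal C^{1}$. Since the zeros of $v$ are simple, this gives first $c_{2}=0$ and then $c_{1}=0$, a contradiction.
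\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM99}
F.~Alessio, P.~Caldiroli, P.~Montecchiari, Genericity of the multibump dynamics for almost periodic Duffing-like systems, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999) 885--901.

\bibitem{BBV15}
V.~L. Barutello, A.~Boscaggin, G.~Verzini, Positive solutions with a complex behavior for superlinear indefinite ODEs on the real line, J. Differential Equations 259 (2015) 3448--3489.

\bibitem{BB99}
M.~Berti, P.~Bolle, Homoclinics and chaotic behaviour for perturbed second order systems, Ann. Mat. Pura Appl. 176 (1999) 323--378.

\bibitem{BF18}
A.~Boscaggin, G.~Feltrin, Positive subharmonic solutions to nonlinear ODEs with indefinite weight, Commun. Contemp. Math. 20 (2018) 1750021.

\bibitem{BF20}
A.~Boscaggin, G.~Feltrin, Positive periodic solutions to an indefinite Minkowski-curvature equation, J. Differential Equations 269 (2020) 5595--5645.

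\bibitem{BFS20}
A.~Boscaggin, G.~Feltrin, E.~Sovrano, High multiplicity and chaos for an indefinite problem arising from genetic models, Adv. Nonlinear Stud. 20 (2020) 675--699.

\bibitem{BFZ18}
A.~Boscaggin, G.~Feltrin, F.~Zanolin, Positive solutions for super-sublinear indefinite problems: high multiplicity results via coincidence degree, Trans. Amer. Math. Soc. 370 (2018) 791--845.

\bibitem{BZ15}
A.~Boscaggin, F.~Zanolin, Second-order ordinary differential equations with indefinite weight: the Neumann boundary value problem, Ann. Mat. Pura Appl. 194 (2015) 451--478.

\bibitem{BL83}
H.~Brezis, E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983) 486--490.

\bibitem{BH90}
K.~J. Brown, P.~Hess, Stability and uniqueness of positive solutions for a semi-linear elliptic boundary value problem, Differential Integral Equations 3 (1990) 201--207.

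\bibitem{BW95}
K.~Burns, H.~Weiss, A geometric criterion for positive topological entropy, Comm. Math. Phys. 172 (1995) 95--118.

\bibitem{Bu76a}
G.~J. Butler, Oscillation theorems for a nonlinear analogue of Hill's equation, Quart. J. Math. Oxford Ser. (2) 27 (1976) 159--171.

\bibitem{Bu76}
G.~J. Butler, Rapid oscillation, nonextendability, and the existence of periodic solutions to second order nonlinear ordinary differential equations, J. Differential Equations 22 (1976) 467--477.

\bibitem{CZR91}
V.~Coti Zelati, P.~H. Rabinowitz, Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials, J. Amer. Math. Soc. 4 (1991) 693--727.

\bibitem{Fe18}
G.~Feltrin, Positive subharmonic solutions to superlinear ODEs with indefinite weight, Discrete Contin. Dyn. Syst. Ser. S 11 (2018) 257--277.

\bibitem{FZ15}
G.~Feltrin, F.~Zanolin, Existence of positive solutions in the superlinear case via coincidence degree: the Neumann and the periodic boundary value problems, Adv. Differential Equations 20 (2015) 937--982.

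\bibitem{FZ17}
G.~Feltrin, F.~Zanolin, Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree, J. Differential Equations 262 (2017) 4255--4291; arXiv:1508.01867.

\bibitem{Ku97}
W.~Kulpa, The Poincar\'e--Miranda theorem, Amer. Math. Monthly 104 (1997) 545--550.

\bibitem{McG73}
R.~McGehee, A stable manifold theorem for degenerate fixed points with applications to celestial mechanics, J. Differential Equations 14 (1973) 70--88.

\bibitem{Se93}
\'E.~S\'er\'e, Looking for the Bernoulli shift, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993) 561--590.

\bibitem{Us80}
S.~Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, C. R. Acad. Sci. Paris S\'er. A 291 (1980) 447--449.

\end{thebibliography}

\end{document}
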